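\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\h}{{\rm h}}
\newcommand{\vv}{{\rm v}}
\newcommand{\pa}{\partial}
\newcommand{\nh}{\nabla_{\rm h}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\divh}{\operatorname{div}_{\rm h}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dH}{\dot H}
\newcommand{\dB}{\dot B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Critical criteria for the MHD system via $u^3$ and $b^3$]
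{Critical regularity criteria for the 3-D MHD system via one velocity and one magnetic component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(u,b)$ be a strong solution of the 3-D incompressible MHD system with finite lifespan. We prove that $(u^3,b^3)$ belongs to none of the critical spaces $L^{p,2}_t(\dH^{\frac12+\frac2p})$, $L^{p,q'}_t(L^q)$, $L^2_t(\dB^{3/2}_{2,1})$ and $L^p_t(\dot W^{2,q})$, where $2<p<\infty$. No condition is placed on the horizontal components of $u$ or $b$. The previous criterion of this type required the Lorentz index $1$, and the statement in $L^{p,q'}_t(L^q)$ is new also for the Navier--Stokes equations. The proof rests on a Gaussian weighted energy inequality from which the pressure is absent. We also weaken the condition on $b^1,b^2$ in Liu's criterion in $L^p_t(\dH^{\frac12+\frac2p})$.
\end{abstract}

\maketitle

\section{Introduction}

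This paper concerns the quantities that must become infinite when a solution of the incompressible magnetohydrodynamics (MHD) system
\begin{equation}\label{MHD}
\left\{\begin{array}{l}
\pa_tu+u\cdot\nabla u-b\cdot\nabla b+\nabla P=\Delta u,\qquad (t,x)\in\R^+\times\R^3,\\
\pa_tb+u\cdot\nabla b-b\cdot\nabla u=\Delta b,\\
\dive u=\dive b=0,\qquad (u,b)|_{t=0}=(u_0,b_0)
\end{array}\right.
\end{equation}
loses its regularity. Here $u$ is the velocity, $b$ the magnetic field and $P$ the total pressure. The case $b=0$ is the Navier--Stokes system. The change $(u,b)\mapsto\lambda(u,b)(\lambda^2t,\lambda x)$ preserves \eqref{MHD}, and a norm invariant under it is called critical.

Throughout, $u_0,b_0\in\dH^{\frac12}(\R^3)$ are divergence free, and either their curls belong to $L^{\frac32}$ or they themselves belong to $L^2$. We denote by $z=(u,b)$ the maximal Fujita--Kato solution and by $T^*$ its lifespan. Vector fields are written $f=(f^\h,f^3)$.

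Critical one-component criteria come in two families. The first goes back to Chemin and Zhang \cite{CZ}, who proved for Navier--Stokes that $u^3\in L^p_t(\dH^{\frac12+\frac2p})$ prevents blow-up when $4<p<6$. The range became $2\le p<\infty$ in \cite{CZZ,HLLZ}, and Besov versions are given in \cite{LYZ,GXZ}. For \eqref{MHD}, Liu improved a result of Yamazaki \cite{Yam} as follows.

\begin{thm}[\cite{Liu}]\label{thmLiu}
Let $\curl u_0,\curl b_0\in L^{\frac32}\cap L^2$ and $p\in]4,\infty[$. If $T^*<\infty$, then
$$\int_0^{T^*}\bigl(\|u^3\|^p_{\dH^{\frac12+\frac2p}}+\|b\|^p_{\dH^{\frac12+\frac2p}}\bigr)\,dt=\infty.$$
\end{thm}

Han and Zhao \cite{HZ} enlarged the range of $p$, still with all of $b$. For $p=2$, Guo \cite{Guo} replaced $b^\h$ by a critical norm of $(\curl b)^3$; he also allows a moving direction and unequal diffusivities. These proofs estimate the vertical vorticity and current. This is why $b^\h$ enters: the equation for the current contains a term in $\nh u^\h\,\nh b^\h$.

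The second family uses the local energy inequality. After the subcritical result of Chae and Wolf \cite{CW}, Wang, Wu and Zhang \cite{WWZ} obtained the Navier--Stokes criterion $u^3\in L^{p,1}_t(L^q)$, $\frac2p+\frac3q=1$, where $L^{p,1}$ is a Lorentz space. Chen, Qian and Zhang \cite{CQZ} proved a local version for \eqref{MHD} with $u^3,b^3\in L^{p,1}_t(L^q)$. To our knowledge this is the only critical criterion in terms of $u^3$ and $b^3$ alone.

Our main result removes $b^\h$ under weaker summability in time. We write $q'=q/(q-1)$.

\begin{thm}\label{thmmain}
Assume that $T^*<\infty$, and let $I=]T_1,T^*[$ with $0<T_1<T^*$. Then
\begin{align}
&\|(u^3,b^3)\|_{L^{p,2}(I;\dH^{\frac12+\frac2p})}=\infty&&\text{for }2<p<\infty,\label{m1}\\
&\|(u^3,b^3)\|_{L^{p,q'}(I;L^q)}=\infty&&\text{for }\tfrac2p+\tfrac3q=1,\ 3<q<\infty,\label{m2}\\
&\int_I\|(u^3,b^3)\|^2_{\dB^{3/2}_{2,1}}\,dt=\infty,&&\label{m3}\\
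&\int_I\|\Delta(u^3,b^3)\|^p_{L^q}\,dt=\infty&&\text{for }\tfrac2p+\tfrac3q=3,\ 2<p<\infty.\label{m4}
\end{align}
\end{thm}

Since $q'>1$, \eqref{m2} strictly improves the whole-space criterion of \cite{CQZ} and, for $b=0$, that of \cite{WWZ}. In \eqref{m3} and \eqref{m4} the time norm is an ordinary Lebesgue norm. By H\"older's inequality over the sets $\{N\sim2^k\}$, \eqref{m1} implies
$$\int_IN^p\log^\beta(e+N)\,dt=\infty\quad\text{for }\beta>\tfrac p2-1,\qquad N=\|(u^3,b^3)\|_{\dH^{\frac12+\frac2p}}.$$
So $b^\h$ can be deleted from Theorem \ref{thmLiu} at the cost of a logarithm.

If one wants no logarithm, a much weaker norm of $b^\h$ suffices. The following statement contains Theorem \ref{thmLiu}, which corresponds to $p_1=p$, $q_1=2$. It allows all exponents short of the Serrin line $s_1=0$.

\begin{thm}\label{thmbh}
Let the data and $p$ be as in Theorem \ref{thmLiu}. Let $2<p_1<\infty$ and $q_1\ge2$ satisfy $s_1:=\frac3{q_1}+\frac2{p_1}-1>0$. If $T^*<\infty$, then
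$$\int_0^{T^*}\bigl(\|(u^3,b^3)\|^p_{\dH^{\frac12+\frac2p}}+\|b^\h\|^{p_1}_{\dB^{s_1}_{q_1,\infty}}\bigr)\,dt=\infty.$$
\end{thm}

One would most like to have \eqref{m1} and \eqref{m2} with $L^p$ in place of the Lorentz spaces. We do not prove this. For $b=0$ that form of \eqref{m1} is known, while that form of \eqref{m2} is the open one-component Serrin problem. In our proof of \eqref{m1}, only the term \eqref{work} needs more than $L^p$.

We end with some notation. $A\lesssim B$ means $A\le CB$. The isotropic dyadic blocks $\dot\Delta_j$ and the spaces $\dB^s_{q,r}$ are those of \cite{BCD}. The norm of $L^\infty_\vv(L^\ell_\h)$ is $\sup_{x_3}\|f(\cdot,x_3)\|_{L^\ell(\R^2)}$, and $\cX=L^\infty_\vv(L^2_\h)$. We set $\cR_{ij}=\pa_i\pa_j\Delta_\h^{-1}$ and sum repeated indices $i,j$ over $\{1,2\}$. Finally $\|N\|_{L^{p,\kappa}}^\kappa=\int_0^\infty N^*(s)^\kappa s^{\frac\kappa p-1}ds$, where $N^*$ is the decreasing rearrangement.

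\section{Scheme of the proof and organization of the paper}

Theorem \ref{thmmain} will follow from a more general statement. From now on $0<T_1<T^*<\infty$.

\begin{defi}\label{adm}
A function $a$ is admissible if $N\in L^{p,\kappa}(]T_1,T^*[)$ in one of the following cases.
\begin{itemize}
\item[(A)] $N=\|a\|_{L^q}$ and $\kappa=q'$, where $3<q<\infty$ and $\frac2p+\frac3q=1$.
\item[(B)] $N=\|a\|_{\dB^{\frac3q+\frac2p-1}_{q,\infty}}$ and $\kappa=\min(p,q')$, where $2<p<\infty$, $1<q<\frac{2p}{p-2}$ and $q'\ne p$.
\item[(C)] $N=\|a\|_{\dB^{3/2}_{2,1}}$ and $p=q=\kappa=2$.
\end{itemize}
\end{defi}

\begin{thm}\label{thmgen}
The functions $u^3$ and $b^3$ cannot both be admissible, even with different cases and exponents.
\end{thm}

We argue by contradiction and assume that both are admissible. As in \cite{CZ}, we use the Hodge decomposition in each horizontal plane:
$$u^\h=w+g,\qquad \divh w=0,\qquad g=-\nh\Delta_\h^{-1}\pa_3u^3 .$$
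Set $Z=(w,b)$, $v=(g,u^3)$ and $\zeta=\pa_3g-\nh u^3$. Then $\zeta$ is a horizontal gradient, and
\begin{equation}\label{ids}
\pa_ig^j=-\pa_3\cR_{ij}u^3,\qquad \divh\zeta=-\Delta u^3,\qquad \curl v=(-\zeta^2,\zeta^1,0).
\end{equation}

Following \cite{CW}, we take the one-dimensional backward heat kernel as a weight. For $y\in\R$, $t_0\ge T^*$ and $\tau=t_0-t$, let
$$G=(4\pi\tau)^{-\frac12}e^{-\frac{(x_3-y)^2}{4\tau}},\qquad \la f,F\ra=\int_{\R^3}G\,f\cdot F\,dx,\qquad \|f\|_G^2=\la f,f\ra .$$
The adjoint of $\pa_3$ for this product is $\delta=-\pa_3+\frac{x_3-y}{2\tau}$. We introduce the Ornstein--Uhlenbeck operator $\cA$ and the quantities
$$\cA=-\Delta_\h+\delta\pa_3+\frac2\tau,\qquad \psi=\cA^{-1}\zeta,\qquad Y=\la\zeta,\psi\ra=\|\nabla\psi\|_G^2+\frac2\tau\|\psi\|_G^2 .$$
Our energy and dissipation are
$$\cE=\|Z\|_G^2+Y,\qquad \cD=\|\nabla Z\|_G^2+\|\zeta\|_G^2 .$$

The pressure is nonlocal in $x_3$, and its distant part cannot be absorbed by a dissipation carrying the weight $G$. This is the reason for replacing the weighted energy of $v$ by $Y$: the equations for $Z$ and $\zeta$ contain no pressure and are local in $x_3$.

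Let $\Lambda$ be the sum, over $a=u^3$ and $a=b^3$, of
\begin{equation}\label{Lambda}
N^p+N^\kappa\tau^{\frac\kappa p-1}.
\end{equation}
The constants in the next two propositions do not depend on $t$, $y$ or $t_0$.

\begin{prop}\label{prop1}
For every $\eta>0$,
$$\frac d{dt}\|Z\|_G^2+2\|\nabla Z\|_G^2\le\eta\cD+C_\eta\Lambda\cE .$$
\end{prop}

\begin{prop}\label{prop2}
For every $\eta>0$,
$$\frac d{dt}Y+\frac12\|\zeta\|_G^2\le\eta\cD+C_\eta\Lambda\cE .$$
\end{prop}

The third proposition makes no assumption on $u^3$ and $b^3$.

\begin{prop}\label{prop3}
Suppose that there is a constant $K$ such that
\begin{equation}\label{bound}
\sup_{T_1\le t<T^*}\cE(t)+\int_{T_1}^{T^*}\cD\,dt\le K\qquad\text{for all }y\in\R,\ t_0\ge T^*.
\end{equation}
Then $z$ is bounded on $[T_1,T^*[\times\R^3$.
\end{prop}

Section \ref{secprel} collects the linear estimates. The three propositions are proved in Sections \ref{sec1}--\ref{sec3}, and Theorems \ref{thmgen} and \ref{thmmain} in Section \ref{secconc}. Section \ref{secbh}, which is independent of the rest, proves Theorem \ref{thmbh}.

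All our integrations by parts are legitimate. Indeed, on compact subintervals of $]0,T^*[$ the functions $\nabla z$ and $\pa_tz$ are smooth in time with values in every $H^k$, and $z(t)\in L^3$. Moreover $z(t)\in\cX$. For $L^2$ data this follows from $z(t)\in H^1$. For the other class, $\nabla z(t)\in L^{\frac32}$ by \cite{Yam} (see \cite[Theorem 1.1]{Liu}), and $\|z\|_\cX^2\le2\|z\|_{L^3}\|\pa_3z\|_{L^{3/2}}$. Hence $z$, $w$, $g$ and their derivatives lie in $\cX\cap L^\infty$. The same holds for $\psi$ by \eqref{mehler} below.

\section{Preliminaries}\label{secprel}

In Sections \ref{secprel}--\ref{sec2} we translate so that $y=0$.

\subsection{Calculus with the Gaussian weight}
We have $\pa_tG+\pa_3^2G=0$, $\pa_3(Gf)=-G\,\delta f$ and $[\pa_3,\delta]=\frac1{2\tau}$. Therefore
\begin{equation}\label{delta}
\|\delta f\|_G^2=\|\pa_3f\|_G^2+\frac1{2\tau}\|f\|_G^2,\qquad \delta(fF)=F\,\delta f-f\,\pa_3F .
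\end{equation}
Let $\bar f(x_\h)=\int_\R Gf\,dx_3$. The Gaussian Poincar\'e inequality reads $\|f-\bar f\|_G^2\le2\tau\|\pa_3f\|_G^2$. Since $\frac{x_3}{2\tau}=\delta+\pa_3$, it gives
\begin{equation}\label{poinc}
\Bigl\|\frac{x_3}{2\tau}(f-\bar f)\Bigr\|_G\le3\|\pa_3f\|_G .
\end{equation}

\begin{lem}\label{lemY}
Every component $\varphi$ of $\nabla\psi$, $\delta\psi$ or $\tau^{-\frac12}\psi$ satisfies
\begin{equation}\label{phi}
\|\varphi\|_G^2\lesssim Y,\qquad \|\nabla\varphi\|_G+\|\delta\varphi\|_G\lesssim\|\zeta\|_G .
\end{equation}
Moreover,
\begin{equation}\label{linY}
\frac d{dt}Y+\frac12\|\zeta\|_G^2\le2\la(\pa_t-\Delta)\zeta,\psi\ra .
\end{equation}
\end{lem}

\begin{proof}
Let $h_n$ be the Hermite polynomials in $x_3$, orthonormal for $G\,dx_3$. Thus $Gh_n=c_n\tau^{\frac n2}\pa_3^nG$ with $c_n$ independent of $\tau$, and $\delta\pa_3h_n=\frac n{2\tau}h_n$. Denote by $f_n(\xi_\h)$ the unitary horizontal Fourier transform of $\int Gh_nf\,dx_3$. In these coordinates $\cA$ is multiplication by
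$$m=\mu+\frac2\tau,\qquad \mu=|\xi_\h|^2+\frac n{2\tau}.$$
Each of $\pa_1,\pa_2,\pa_3,\delta,\tau^{-\frac12}$ shifts $n$ by a fixed amount of size at most one and multiplies by $O(m^{\frac12})$. This proves \eqref{phi}.

Put $F=(\pa_t-\Delta)\zeta$. From $(\pa_t+\pa_3^2)(Gh_n)=-\frac n{2\tau}Gh_n$ we get $\pa_t\zeta_n=-\mu\zeta_n+F_n$. Since $\pa_tm\ge2/\tau^2$,
$$\pa_t\frac{|\zeta_n|^2}m+\Bigl(2(1-\vartheta)+\frac{\vartheta^2}2\Bigr)|\zeta_n|^2\le2\operatorname{Re}(F_n\cdot\psi_n^*),\qquad\vartheta=\frac2{\tau m}\in]0,1],$$
where the star denotes complex conjugation. The bracket is at least $\frac12$. Summing in $n$ and integrating in $\xi_\h$ gives \eqref{linY}.
\end{proof}

The first estimate below is a form of the known $L^q$ regularity of Ornstein--Uhlenbeck operators \cite{MPRS}. We include a proof.

\begin{lem}\label{lemK}
Let $\cK=\cA^{-1}\Delta$, $1<q<\infty$ and $1\le\ell\le\infty$. Uniformly in $\tau$ and $j$,
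$$\|\cK f\|_{L^q}\lesssim\|f\|_{L^q},\qquad \|\cK\dot\Delta_jf\|_{L^\infty_\vv(L^\ell_\h)}\lesssim\|\dot\Delta_jf\|_{L^\infty_\vv(L^\ell_\h)} .$$
\end{lem}

\begin{proof}
By scaling we may take $\tau=1$. Let $\cA_\sigma=-\Delta+\frac{x_3}2\pa_3+\sigma$, so that $\cA=\cA_2$. Mehler's formula gives
\begin{equation}\label{mehler}
\cA_\sigma^{-1}f(x)=\int_0^\infty e^{-\sigma s}\bigl(e^{s\Delta_\h+\beta\pa_3^2}f\bigr)(x_\h,e^{-\frac s2}x_3)\,ds,\qquad\beta=1-e^{-s}\le s .
\end{equation}
Vertical dilations preserve the norm of $L^\infty_\vv(L^\ell_\h)$. On a dyadic block, $e^{(s-\beta)\Delta_\h}e^{\beta\Delta}\Delta$ is convolution with a kernel of mass $O(4^je^{-c4^j\beta})$. The second estimate follows, because $e^{-2s}ds\le d\beta$.

For the first, let $f$ have all its derivatives in $L^q$, and let $\chi=\cA_\sigma^{-1}f$ with $\sigma\in\{1,2\}$. By \eqref{mehler}, all derivatives of $\chi$ are in $L^q$, and $\|\chi\|_{L^q}\le2\|f\|_{L^q}$. The function $U(s,x)=\chi(x_\h,e^{\frac s2}x_3)$ solves
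$$\pa_sU-\Delta_\h U-e^{-s}\pa_3^2U=(f-\sigma\chi)(x_\h,e^{\frac s2}x_3).$$
The classical parabolic $L^q$ estimate for $sU$ on $]0,1[\times\R^3$ yields $\|\nabla^2\chi\|_{L^q}\lesssim\|f\|_{L^q}$. Finally \eqref{mehler} shows that $\cK f=\Delta_\h\cA_2^{-1}f+\pa_3^2\cA_1^{-1}f$.
\end{proof}

\subsection{Estimates involving $u^3$ and $b^3$}
Admissibility is used only through the following lemma.

\begin{lem}\label{lemmult}
Let $a\in\{u^3,b^3\}$, and let $\cR$ be the identity or one of the $\cR_{ij}$. Let $f$ be $\cR a$ or $\cK\cR a$, and set $\Theta=\overline{\pa_3\cR a}$. For all $F$ and all $\eta>0$,
\begin{align}
\|fF\|_G&\le\eta\|\nabla F\|_G+C_\eta\Lambda^{\frac12}\|F\|_G,\label{mult}\\
\int_{\R^2}|\Theta|\,\bar F^2\,dx_\h&\le\eta\|\nabla F\|_G^2+C_\eta\Lambda\|F\|_G^2.\label{mean}
\end{align}
\end{lem}

\begin{proof}
The operator $\cR$ is bounded on $L^q(\R^3)$ and commutes with $\dot\Delta_j$. So the norm of $\cR a$ is $O(N)$ in each case of Definition \ref{adm}. For any $\Theta\in L^q(\R^2)$, the two-dimensional Gagliardo--Nirenberg inequality gives
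\begin{equation}\label{GN2}
\int|\Theta|\,\bar F^2dx_\h\lesssim\|\Theta\|_{L^q}\|F\|_G^{\frac2{q'}}\|\nh F\|_G^{\frac2q}\le\eta\|\nabla F\|_G^2+C_\eta\|\Theta\|_{L^q}^{q'}\|F\|_G^2 .
\end{equation}

\emph{Case} (A). Lemma \ref{lemK} gives $\|f\|_{L^q}\lesssim N$. Note that $\pa_3(G^{\frac12}F)=\frac12G^{\frac12}(\pa_3-\delta)F$. By \eqref{delta} and the three-dimensional Gagliardo--Nirenberg inequality,
$$\|fF\|_G\lesssim N\|G^{\frac12}F\|_{L^{\frac{2q}{q-2}}}\lesssim N\|F\|_G^{\frac2p}\bigl(\|\nabla F\|_G+\tau^{-\frac12}\|F\|_G\bigr)^{1-\frac2p}.$$
Since $\kappa\le2\le p$, we have $N^2\tau^{\frac2p-1}\le\Lambda$, and Young's inequality gives \eqref{mult}. Next $\Theta=-\int\pa_3G\,\cR a\,dx_3$, so
$$\|\Theta\|_{L^q(\R^2)}\lesssim N\|\pa_3G\|_{L^{q'}(\R)}\lesssim N\tau^{-\frac12-\frac1{2q}}=N\tau^{\frac1p-\frac1{q'}}.$$
Now \eqref{GN2} gives \eqref{mean}.

\emph{Case} (B). Put $a_j=\dot\Delta_j\cR a$ and $\lambda=N^{\frac p2}$. For $q\le\ell\le\infty$, Bernstein's inequality and Lemma \ref{lemK} give
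\begin{equation}\label{bern}
\|a_j\|_{L^\infty_\vv(L^\ell_\h)}+\|\cK a_j\|_{L^\infty_\vv(L^\ell_\h)}\lesssim2^{j(1-\frac2p-\frac2\ell)}N .
\end{equation}
Fix $\ell\ge q$ with $2<\ell<\frac{2p}{p-2}$. Summing separately over $2^j\le\lambda$ and $2^j>\lambda$, we write $f=f_1+f_2$ with
$$\|f_1\|_{L^\infty}\lesssim\lambda,\qquad\|f_2\|_{L^\infty_\vv(L^\ell_\h)}\lesssim\lambda^{1-\frac2\ell}.$$
The Gagliardo--Nirenberg inequality in each plane yields
$$\|fF\|_G\lesssim\lambda\|F\|_G+(\lambda\|F\|_G)^{1-\frac2\ell}\|\nh F\|_G^{\frac2\ell}.$$
This proves \eqref{mult}, with $N^p$ in place of $\Lambda$.

Write $\Theta=\sum\Theta_j$, where $\Theta_j=\int G\,\pa_3a_j\,dx_3=-\int\pa_3G\,a_j\,dx_3$. With $\nu=\frac2{q'}-\frac2p<1$, we have
$$\|\Theta_j\|_{L^q}\lesssim2^{j\nu}N\min(1,2^{-j}\tau^{-\frac12}),\qquad\|\Theta_j\|_{L^\infty}\lesssim2^{j(2-\frac2p)}N .$$
If $q'<p$, then $\nu>0$ and $\|\Theta\|_{L^q}\lesssim N\tau^{\frac1p-\frac1{q'}}$. We conclude as in case (A). If $q'>p$, then $\nu<0$. The terms with $2^j\le\lambda$ sum to $O(\lambda^2)$ in $L^\infty$, and the others sum to $O(\lambda^{2/q'})$ in $L^q$. Applying \eqref{GN2} to the latter gives \eqref{mean}.

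\emph{Case} (C). The same bounds hold with $p=q=2$ and an extra factor that is summable in $j$. Hence $\|f\|_{L^\infty}+\|\Theta\|_{L^2(\R^2)}\lesssim N$, which suffices.
\end{proof}

We call $V$ an \emph{energy factor} if $\|V\|_G^2\lesssim\cE$ and $\|\nabla V\|_G^2\lesssim\cD$. The components of $Z$ and $\bar Z$ are energy factors, and so are the functions $\varphi$ of Lemma \ref{lemY}. We call a term \emph{harmless} if it is a finite linear combination of expressions $\la fV,\Xi\ra$, where $f$ is as in Lemma \ref{lemmult}, $V$ is an energy factor, and $\|\Xi\|_G^2\lesssim\cD$. By \eqref{mult}, every harmless term is bounded by $\eta\cD+C_\eta\Lambda\cE$ for any $\eta>0$.

\section{Proof of Proposition \ref{prop1}}\label{sec1}

Take the weighted product of the equation for $u^\h$ with $w$, and of the equation for $b$ with $b$. In each plane $w$ is orthogonal to gradients, so $\nh P$ and $(\pa_t-\Delta)g$ drop out. Using $\pa_tG+\pa_3^2G=0$, we obtain
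$$\frac12\frac d{dt}\|Z\|_G^2+\|\nabla Z\|_G^2=I_1+I_2+I_3,$$
where
\begin{align*}
I_1&=-\la u\cdot\nabla w,w\ra-\la u\cdot\nabla b,b\ra+\la b\cdot\nabla b^\h,w\ra+\la b\cdot\nabla w,b^\h\ra,\\
I_2&=-\la u\cdot\nabla g,w\ra,\qquad I_3=\la b\cdot\nabla g,b^\h\ra+\la b\cdot\nabla u^3,b^3\ra .
\end{align*}
As $u$ and $b$ are divergence free,
$$I_1=-\frac12\Bigl\la u^3,\frac{x_3}{2\tau}|Z|^2\Bigr\ra+\Bigl\la b^3,\frac{x_3}{2\tau}\,w\cdot b^\h\Bigr\ra .$$
In $I_2$ and $I_3$ we substitute $\pa_3g=\zeta+\nh u^3$. The fields $g\cdot\nh g=\frac12\nh|g|^2$ and $u^3\nh u^3$ are orthogonal to $w$. So \eqref{ids} gives
\begin{align*}
I_2&=\la\pa_3\cR_{ij}u^3,w^iw^j\ra-\la u^3w,\zeta\ra,\\
I_3&=-\la\pa_3\cR_{ij}u^3,b^ib^j\ra+\la\pa_3u^3,(b^3)^2\ra+\la b^3b^\h,\zeta\ra-2\la u^3,\divh(b^3b^\h)\ra .
\end{align*}
The last term of $I_2$ and the last two terms of $I_3$ are harmless. For $f=\cR a$ and components $Z_k,Z_l$ of $Z$, we have
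$$\la\pa_3f,Z_kZ_l\ra=\Bigl\la f,\frac{x_3}{2\tau}Z_kZ_l\Bigr\ra-\la f,\pa_3(Z_kZ_l)\ra,$$
and the last term is harmless too.

It remains to bound $\la f,\frac{x_3}{2\tau}Z_kZ_l\ra$. We separate the vertical mean from the fluctuation, as is done for the primitive equations in \cite{CT}:
$$Z_kZ_l=Z_l(Z_k-\bar Z_k)+\bar Z_k(Z_l-\bar Z_l)+\bar Z_k\bar Z_l .$$
By \eqref{poinc}, the first two products give harmless terms. The third gives
\begin{equation}\label{work}
\Bigl\la f,\frac{x_3}{2\tau}\bar Z_k\bar Z_l\Bigr\ra=\int_{\R^2}\overline{\pa_3f}\;\bar Z_k\bar Z_l\,dx_\h,
\end{equation}
which is bounded by \eqref{mean}. The proposition follows.\qed

\section{Proof of Proposition \ref{prop2}}\label{sec2}

Since $\cA$ commutes with horizontal derivatives, $\psi$ is a horizontal gradient. Define
$$X^\h=\delta\psi,\qquad X^3=\Phi=\divh\psi .$$
Then $\dive(GX)=0$, and the components of $X$ satisfy \eqref{phi}. By \eqref{ids},
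\begin{equation}\label{Phi}
\Phi=-\cK u^3,\qquad\cR_{ij}\Phi=-\cK\cR_{ij}u^3,\qquad\pa_iX^j=\delta\,\cR_{ij}\Phi .
\end{equation}
In particular $\Phi$ and $\cR_{ij}\Phi$ can play the role of $f$ in a harmless term. We shall also use that
\begin{equation}\label{key}
\la\pa_3\cR u^3,\varphi V\ra=\la\cR u^3,V\,\delta\varphi-\varphi\,\pa_3V\ra\quad\text{is harmless}
\end{equation}
whenever $\varphi$ satisfies \eqref{phi} and $V$ is an energy factor.

Let $\cN=u\cdot\nabla u-b\cdot\nabla b$. Eliminating the pressure from \eqref{MHD} gives
$$(\pa_t-\Delta)(\pa_3w+\zeta)=-\pa_3\cN^\h+\nh\cN^3 .$$
The contribution of $w$ is orthogonal to $\psi$. Hence $\la(\pa_t-\Delta)\zeta,\psi\ra=-\la\cN,X\ra$. In view of \eqref{linY}, it suffices to show that $\la\cN,X\ra$ is harmless. Writing $u=(w,0)+v$, we split it into
\begin{gather*}
J_1=\la w\cdot\nh w,X^\h\ra-\la b\cdot\nabla b,X\ra,\\
J_2=\la w\cdot\nh v,X\ra+\la v\cdot\nabla w,X^\h\ra,\qquad J_3=\la v\cdot\nabla v,X\ra .
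\end{gather*}

For $J_1$, write the horizontal components in divergence form and use \eqref{Phi}:
$$J_1=-\la\cR_{ij}\Phi,\pa_3(w^iw^j-b^ib^j)\ra-\la b^3b^\h,\delta X^\h\ra-\la\Phi\,b,\nabla b^3\ra .$$
All three terms are harmless.

For $J_2$, the symmetry of $\pa_iX^j$ and $\divh w=0$ give
$$\la g\cdot\nh w,X^\h\ra=\la w\cdot\nh g,X^\h\ra-\la\divh g,w\cdot X^\h\ra .$$
Therefore
$$J_2=-2\la\pa_3\cR_{ij}u^3,w^iX^j\ra+\la\pa_3u^3,w\cdot X^\h\ra+\la u^3X^\h,\pa_3w\ra-\la u^3w,\nh\Phi\ra .$$
The first two terms are harmless by \eqref{key}, and the last two by definition.

For $J_3$ we use $v\cdot\nabla v=\frac12\nabla|v|^2+(u^3\zeta,\,-g\cdot\zeta)$. Since $\dive(GX)=0$,
$$J_3=\la u^3X^\h,\zeta\ra-\la\Phi\,g,\zeta\ra .$$
The first term is harmless. In the second, $g$ is not controlled by $\cE$, so a derivative has to be moved onto it. Because $\Delta_\h\psi=\nh\Phi$, we have $\zeta=-\nh\Phi+\delta\pa_3\psi+\frac2\tau\psi$. Thus
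\begin{equation}\label{four}
\begin{split}
\la\Phi\,g,\zeta\ra={}&-\frac12\la\pa_3u^3,\Phi^2\ra+\frac2\tau\la g,\psi\,\divh\psi\ra\\
&+\la g,\pa_3\psi\,\divh\pa_3\psi\ra+\la\Phi\,\pa_3g,\pa_3\psi\ra .
\end{split}
\end{equation}
The first term is harmless by \eqref{key}. Any horizontal gradient $\varphi$ satisfies $\varphi\,\divh\varphi=\divh(\varphi\otimes\varphi)-\frac12\nh|\varphi|^2$, and so
$$\la g,\varphi\,\divh\varphi\ra=\la\pa_3\cR_{ij}u^3,\varphi^i\varphi^j\ra-\frac12\la\pa_3u^3,|\varphi|^2\ra .$$
Taking $\varphi=\tau^{-\frac12}\psi$ and $\varphi=\pa_3\psi$, we see from \eqref{key} that the second and third terms of \eqref{four} are harmless. The fourth equals
$$\la\Phi\,\pa_3\psi,\zeta\ra-\la u^3,\divh(\Phi\,\pa_3\psi)\ra,$$
and is harmless as well.\qed

\section{Proof of Proposition \ref{prop3}}\label{sec3}

We use the following $\varepsilon$-regularity theorem; see \cite{HX,MNS}. There are absolute constants $\varepsilon_0,C>0$ such that any suitable weak solution of \eqref{MHD} in $Q=]-1,0[\times B_1$ with
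\begin{equation}\label{epsreg}
\int_Q\bigl(|u|^3+|b|^3+|P|^{\frac32}\bigr)\,dx\,dt\le\varepsilon_0
\end{equation}
satisfies $|u|+|b|\le C$ on $]-\frac14,0[\times B_{1/2}$. A solution that is smooth for $t<0$ and has finite local energy is suitable.

Fix $x_0\in\R^3$, take $y=x_{0,3}$, and center all balls at $x_0$. In this section constants may depend on $K$, but not on $x_0$.

\smallskip\noindent\emph{Step 1: local energy.} We claim that
\begin{equation}\label{morrey}
\int_{B_\rho}|z(t)|^2dx\lesssim\rho\qquad\text{if }T_1\le t<T^*\text{ and }\rho^2\ge T^*-t .
\end{equation}
For $Z$ this is \eqref{bound} with $t_0=t+\rho^2$. To treat $v$, let $R\ge\rho$ and take $t_0=t+R^2$. For $\phi\in C_c^\infty(B_R)$, the Cauchy--Schwarz inequality for the form of $\cA$ and Poincar\'e's inequality give
\begin{equation}\label{dual}
\Bigl|\int\zeta\cdot\phi\,dx\Bigr|\le Y^{\frac12}\Bigl(\Bigl\|\nabla\frac\phi G\Bigr\|_G^2+\frac2{R^2}\Bigl\|\frac\phi G\Bigr\|_G^2\Bigr)^{\frac12}\lesssim R^{\frac12}\|\nabla\phi\|_{L^2}.
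\end{equation}
Given $f\in C_c^\infty(B_\rho;\R^3)$, set $\phi=\curl(-\Delta)^{-1}f$. As $\dive v=0$, we have $\int v\cdot f=\int\curl v\cdot\phi$. Let $(\chi_k)_{k\ge0}$ be a smooth dyadic partition of unity, with $\chi_k$ supported in $B_{2^{k+2}\rho}$ and vanishing on $B_{2^k\rho}$ for $k\ge1$. Then
$$\|\nabla(\chi_k\phi)\|_{L^2}\lesssim2^{-\frac{3k}2}\|f\|_{L^2}.$$
For $k=0$ this follows from $\|\nabla\phi\|_{L^2}+\|\phi\|_{L^6}\lesssim\|f\|_{L^2}$, and for $k\ge1$ from the decay of the Biot--Savart kernel. By \eqref{ids} and \eqref{dual},
$$\Bigl|\int v\cdot f\,dx\Bigr|\lesssim\sum_{k\ge0}(2^k\rho)^{\frac12}2^{-\frac{3k}2}\|f\|_{L^2}\lesssim\rho^{\frac12}\|f\|_{L^2}.$$
This proves \eqref{morrey}.

\smallskip\noindent\emph{Step 2: local dissipation.} We have $|\curl z|^2\lesssim|\nabla Z|^2+|\zeta|^2$, where the curl acts on $u$ and $b$ separately. Since both fields are divergence free,
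\begin{equation}\label{ell}
\|\nabla z\|_{L^2(B_\rho)}+\|z\|_{L^6(B_\rho)}\lesssim\|\curl z\|_{L^2(B_{2\rho})}+\rho^{-1}\|z\|_{L^2(B_{2\rho})}.
\end{equation}
Let $\rho^2\le T^*-T_1$ and $Q_\rho=]T^*-\rho^2,T^*[\times B_\rho$. Use \eqref{bound} with $t_0=T^*+\rho^2$, together with \eqref{morrey}, \eqref{ell} and interpolation between $L^2$ and $L^6$. This gives
\begin{equation}\label{tenthirds}
\int_{Q_\rho}|\nabla z|^2\lesssim\rho,\qquad\int_{Q_\rho}|z|^{\frac{10}3}\lesssim\rho^{\frac53}.
\end{equation}

\smallskip\noindent\emph{Step 3: choice of a scale.} Let $2\le R\le L$, to be fixed below. For $n\ge1$ put
$$\rho_n=L^{-n}\sqrt{T^*-T_1},\qquad I_n=]T^*-\rho_n^2,\,T^*-\rho_{n+1}^2[ .$$
For $t_0=T^*$ we have $G\ge c_L\rho_n^{-1}$ on $I_n\times B_{2L\rho_n}$, and the intervals $I_n$ are disjoint. By \eqref{bound}, there is therefore some $n\le n_0(K,L)$ such that
$$\int_{I_n}\int_{B_{2L\rho_n}}|\curl z|^2\,dx\,dt\le\frac{\rho_n}L .$$
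Translate $(T^*,x_0)$ to the origin and rescale so that $\rho_n=1$. The bounds \eqref{morrey} and \eqref{tenthirds} are unchanged. From \eqref{ell} and \eqref{morrey},
$$\int_{-1}^{-L^{-2}}\|z\|_{L^6(B_L)}^2\,dt\lesssim\frac1L .$$
On the remaining time interval we use \eqref{morrey}, and find $\int_{-1}^0\int_{B_R}|z|^2\lesssim R^2/L$. Interpolation with \eqref{tenthirds} gives
$$\int_{-1}^0\int_{B_R}|z|^3\,dx\,dt\lesssim R^{\frac74}L^{-\frac14}.$$

Split the pressure $P=(-\Delta)^{-1}\dive\dive(u\otimes u-b\otimes b)$ into the parts generated inside and outside $B_R$. The first is handled by the Calder\'on--Zygmund theorem. On $B_1$ the gradient of the second is at most $C\int_{|x|>R}|x|^{-4}|z|^2dx\lesssim R^{-3}$, by \eqref{morrey}. After a function of time is subtracted from $P$, the left side of \eqref{epsreg} is thus bounded by
$$C\bigl(R^{\frac74}L^{-\frac14}+R^{-\frac92}\bigr).$$
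Choosing first $R$ and then $L$, in terms of $K$ only, we obtain \eqref{epsreg}.

In the original variables, $|z(t,x_0)|\le C/\rho_{n_0}$ for $T^*-\frac14\rho_{n_0}^2<t<T^*$. As $n_0$ does not depend on $x_0$, the proposition is proved.\qed

\section{Conclusion of the proof of Theorem \ref{thmgen}}\label{secconc}

Adding Propositions \ref{prop1} and \ref{prop2} with $\eta=\frac18$ gives
\begin{equation}\label{mono}
\frac d{dt}\cE+\frac14\cD\le C\Lambda\cE .
\end{equation}
In each case of Definition \ref{adm} we have $\kappa\le p$, so $L^{p,\kappa}\subset L^p$. Since $\tau\ge T^*-t$, the Hardy--Littlewood rearrangement inequality yields
$$\int_{T_1}^{T^*}N^\kappa\tau^{\frac\kappa p-1}dt\le\|N\|_{L^{p,\kappa}}^\kappa .$$
Thus $\int_{T_1}^{T^*}\Lambda\,dt$ is bounded uniformly in $t_0\ge T^*$.

Next,
$$Y=\la\pa_3u^\h-\nh u^3,\psi\ra=\la u,X\ra\lesssim\|u\|_GY^{\frac12}.$$
As $\int G\,dx_3=1$, it follows that $\cE(T_1)\lesssim\|z(T_1)\|_\cX^2$, uniformly in $y$ and $t_0$. Gronwall's lemma applied to \eqref{mono} now gives \eqref{bound}.

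By Proposition \ref{prop3}, $z$ is bounded on $[T_1,T^*[\times\R^3$. The standard inequality $\frac d{dt}\|\nabla z\|_{L^2}^2\lesssim\|z\|_{L^\infty}^2\|\nabla z\|_{L^2}^2$ then shows that $z\in L^4(]T_1,T^*[;\dH^1)$. A Fujita--Kato solution with this property continues past $T^*$. This contradiction proves Theorem \ref{thmgen}.

Theorem \ref{thmmain} follows. Statements \eqref{m2} and \eqref{m3} are cases (A) and (C), and \eqref{m1} is contained in case (B) with $q=2$. For \eqref{m4}, use case (B) with $q'=\frac{3p}2>p$, together with $\|a\|_{\dB^2_{q,\infty}}\lesssim\|\Delta a\|_{L^q}$.\qed

\section{Proof of Theorem \ref{thmbh}}\label{secbh}

Here we keep the scheme of \cite{Liu} and change the estimate of the only term in which $b^\h$ is needed. Notation is local to this section. Let $r\in]\frac32,2[$ be close to $2$, and set $\alpha=\frac1r-\frac12$, so that $p<1/\alpha$. Define
$$\|f\|_\cH=\bigl\||\xi_\h|^{-\frac{5\alpha}2}|\xi_3|^{-\frac\alpha2}\hat f\bigr\|_{L^2},\qquad\Gamma_\pm=(\curl(u\pm b))^3,\qquad V_\pm=u^3\pm b^3,$$
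and, with sums over both signs,
\begin{gather*}
A=\sum\|\Gamma_\pm\|_{L^r}^r,\qquad B=\sum\bigl\|\nabla|\Gamma_\pm|^{\frac r2}\bigr\|_{L^2}^2,\qquad N=\|(u^3,b^3)\|_{\dH^{\frac12+\frac2p}},\\
E=\sum\|\pa_3V_\pm\|_\cH^2,\qquad H=\sum\|\nabla\pa_3V_\pm\|_\cH^2 .
\end{gather*}
We quote three facts from \cite{Liu}, taking $\theta=\alpha/2$ there.

First, the $L^r$ identities for $\Gamma_\pm$ and the estimates of the terms $I_1$, $I_2$ in \cite[Section 4]{Liu} give
\begin{equation}\label{L1}
A(t)+\int_{T_1}^tB\lesssim A(T_1)+\int_{T_1}^tN^pA+\Bigl(\int_{T_1}^tN^p\Bigr)^{1-\frac r2}\Bigl(\int_{T_1}^tH\Bigr)^{\frac r2}+|J|,
\end{equation}
where the terms called $I_3$ there have been kept as
$$J=\int_{T_1}^t\!\int(\pa_1b^\h\cdot\pa_2u^\h-\pa_2b^\h\cdot\pa_1u^\h)\bigl(|\Gamma_+|^{r-2}\Gamma_+-|\Gamma_-|^{r-2}\Gamma_-\bigr)\,dx\,dt' .$$
Second, the last differential inequality of \cite[Section 5]{Liu} gives
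\begin{equation}\label{L2}
E'+H\lesssim N^pE+NA^{2\alpha+\frac1p}B^{1-\frac1p}+N^2A^{2\alpha+\frac2p}B^{1-\frac2p}.
\end{equation}
Third, consider
$$S(t)=\sup_{[T_1,t]}A+\int_{T_1}^tB+\Bigl(\sup_{[T_1,t]}E+\int_{T_1}^tH\Bigr)^{\frac r2}.$$
This quantity is finite for $t<T^*$ \cite[Proposition 2.3]{Liu}. If it stays bounded and $N\in L^p(]0,T^*[)$, then the solution continues past $T^*$ \cite[Section 7]{Liu}.

Suppose that the integral in Theorem \ref{thmbh} is finite. Then
$$\varepsilon=\|N\|_{L^p(]T_1,T^*[)}+\|b^\h\|_{L^{p_1}(]T_1,T^*[;\dB^{s_1}_{q_1,\infty})}$$
tends to $0$ as $T_1\to T^*$. We show that $|J|\lesssim\varepsilon S$.

The map $x\mapsto|x|^{r-2}x$ is H\"older continuous of order $r-1$, and $\Gamma_+-\Gamma_-=2(\curl b)^3$. Hence
\begin{equation}\label{Jpt}
|J|\lesssim\int_{T_1}^t\!\int|\nh u^\h|\,|\nh b^\h|^r\,dx\,dt' .
\end{equation}
Both $L^r$ and $\cH$ embed in $\dH^{-3\alpha}$, and $\|\nabla\Gamma_\pm\|_{L^r}\lesssim A^\alpha B^{\frac12}$. The horizontal Hodge decomposition and interpolation therefore give
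\begin{equation}\label{apriori}
\|\nh(u^\h,b^\h)\|_{L^\gamma(]T_1,t[;\dH^{\frac2\gamma-3\alpha})}\lesssim S^{\frac1r},\qquad2\le\gamma\le\infty .
\end{equation}
Define $\gamma,\beta,\ell,m$ by
$$\frac2\gamma=3-r-\frac2{p_1},\qquad\beta=\frac2\gamma-3\alpha,\qquad\frac1\ell=\frac12-\frac\beta3,\qquad m=r\ell' .$$
For $r$ close enough to $2$ we have $\gamma>2$, $0<\beta<1$ and $s_1-1+(r-1)(1-3\alpha)>0$. We claim that
\begin{equation}\label{GNB}
\|f\|_{L^m}^r\lesssim F_1F_2^{r-1},\qquad F_1=\|f\|_{\dB^{s_1-1}_{q_1,\infty}},\quad F_2=\|f\|_{\dH^{1-3\alpha}} .
\end{equation}
Indeed, put $\frac1{q_\vartheta}=\frac\vartheta{q_1}+\frac{1-\vartheta}2$ and $s_\vartheta=\vartheta(s_1-1)+(1-\vartheta)(1-3\alpha)$. At $\vartheta=\frac1r$ one computes $\frac3{q_\vartheta}-\frac3m=s_\vartheta>0$. So $q_\vartheta<m$ for $\vartheta$ near $\frac1r$, and the H\"older and Bernstein inequalities give
$$\|\dot\Delta_jf\|_{L^m}\lesssim2^{j(\vartheta-\frac1r)(\frac32-\frac2{p_1}-3\alpha)}F_1^\vartheta F_2^{1-\vartheta}.$$
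The last factor in the exponent is positive. Take $\vartheta>\frac1r$ for low frequencies and $\vartheta<\frac1r$ for high frequencies, and optimize the splitting frequency. This proves \eqref{GNB}.

Now $\dH^\beta\subset L^\ell$ and $\frac1\gamma+\frac1{p_1}+\frac{r-1}2=1$. So \eqref{Jpt}, \eqref{apriori} and \eqref{GNB} yield
$$|J|\lesssim\int_{T_1}^t\|\nh u^\h\|_{\dH^\beta}\|b^\h\|_{\dB^{s_1}_{q_1,\infty}}\|\nh b^\h\|_{\dH^{1-3\alpha}}^{r-1}\,dt'\lesssim\varepsilon S .$$

Finally, assume $\varepsilon\le1$. Since $1+2\alpha=\frac2r$, integrating \eqref{L2} gives
$$\sup_{[T_1,t]}E+\int_{T_1}^tH\lesssim E(T_1)+\varepsilon S^{\frac2r}.$$
Together with \eqref{L1}, this gives, for some $c>0$,
$$S(t)\le C\bigl(A(T_1)+E(T_1)^{\frac r2}\bigr)+C\varepsilon^cS(t).$$
For $T_1$ close to $T^*$ the last term is absorbed. Then $S$ is bounded, and the solution continues past $T^*$, a contradiction.\qed

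\end{document}
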